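\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,amscd,mathrsfs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\TT}{\mathrm T}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Sm}{\mathrm{Sm}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cone}{cone}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

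\title{Deligne's duality for flat commutative group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Deligne's pairing on de Rham realizations from $1$-motives to any
biextension of two flat commutative group stacks over any scheme, and we prove
that it is perfect. For Cartier duals, under a countability condition, we
identify it with the first Chern class of the Poincar\'e biextension and lift
it to perfect pairings of crystals and of prismatic $F$-crystals.
\end{abstract}

\section{Introduction}

The de Rham realization $\TT_\dR(M)$ of a $1$-motive $M$ is the Lie algebra of
its universal vector extension $M^\natural$. If $M'$ is the Cartier dual of
$M$, the Poincar\'e biextension acquires a connection over
$M^\natural\times M'^\natural$, whose curvature is a pairing $\Phi$ between
$\TT_\dR(M)$ and $\TT_\dR(M')$ (cf.\ \cite{De}, 10.2.7). Deligne proved that
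$\Phi$ is perfect over $\mathbb C$. Coleman treated abelian schemes over a base
flat over $\ZZ$ in \cite{Co}, and Bertapelle proved perfectness for all
$1$-motives over any scheme (\cite{Be}, 4.3). Barbieri-Viale and Bertapelle
obtained the analogue for torsion-free Laumon $1$-motives over a field of
characteristic zero in \cite{BVB}.

There are parallel $p$-adic results. Duality of Dieudonn\'e crystals is known
for abelian schemes, $p$-divisible groups and finite flat groups (\cite{BBM},
Ch.~5), and for $1$-motives over a perfect field (\cite{ABV}; see \cite{AB} for
their crystals over other bases). Prismatic duality is known for $p$-divisible
groups and finite flat groups (\cite{ALB}, \cite{Mo}, \cite{MaMo}). Each of
these results concerns a class of groups whose structure is known in advance.

Here we make no assumption on the structure of the groups. Let $S$ be a scheme,
let $M,M'$ be commutative group stacks that are algebraic, flat and locally of
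finite presentation over $S$, and let $\cP$ be \emph{any} biextension of
$(M,M')$ by $\Gm$. The stacks may be non-smooth, may have unipotent parts and
may degenerate. The biextension determines an extension $M^\natural$ of $M$ by
the co-Lie complex $\ell_{M'}$. Its Lie complex $\TT_\dR(M)$ is a perfect
complex, and similarly for $M'$. We define the curvature pairing $\Phi$ and
prove in Theorem~\ref{thm.A} that it gives an isomorphism of triangles
\begin{equation}\label{dia.main}
\begin{CD}
\ell_{M'}@>>>\TT_\dR(M)@>>>\Lie M\\
@V{\wr}VV @V{\Phi}V{\wr}V @V{\wr}VV\\
(\Lie M')^\vee@>>>\TT_\dR(M')^\vee@>>>\ell_M^\vee .
\end{CD}
\end{equation}
For a $1$-motive and its dual this is Bertapelle's theorem.

Our main result, Theorem~\ref{thm.B}, concerns the case where $M$ and $M'$ are
Cartier duals. This case includes $1$-motives with arbitrary finite flat
torsion and cotorsion, and no prime is excluded. We show that $\TT_\dR(M)$
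carries a universal de Rham class $a$ on $M$, that $\TT_\dR(M')$ carries such a
class $a'$ on $M'$, and that
\begin{equation}\label{eq.chern}
c_1(\cP)=\Phi(a,a').
\end{equation}
Equation (\ref{eq.chern}) determines $\TT_\dR(M)$, $\TT_\dR(M')$ and $\Phi$
uniquely, and it has a unique solution in crystalline and in prismatic
cohomology as well. Hence $\Phi$ is the value on $S$ of a perfect pairing of
crystals over $\ZZ$, so it is horizontal. For every prime $p$ it is also the de
Rham specialization of a perfect pairing of prismatic $F$-crystals. The only
finiteness hypothesis is that one of the two stacks can be presented by
countably many affine schemes, locally on $S$. We do not know whether this is
automatic.

The use of $c_1(\cP)$ for the duality of abelian schemes goes back to
\cite{BBM}, 5.1, and its comparison with $\Phi$ in that case is due to Coleman
\cite{Co}. Mondal \cite{Mo} recovers Dieudonn\'e theory from the cohomology of
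classifying stacks, as we do. Our construction of $M^\natural$ imitates
\cite{MM} and \cite{Be}, 3.8. The new ingredient is a rigidity statement:
solutions of (\ref{eq.chern}) lift uniquely along nilpotent thickenings of the
coefficient ring of the cohomology theory. It is therefore enough to solve
(\ref{eq.chern}) in Hodge cohomology, where this can be done directly.

\section{Invariant differentials of group stacks}

\subsection{Some conventions}

Derived categories are stable $\infty$-categories, and tensor products and
limits are derived. We index cohomologically, also for spectra
($H^i=\pi_{-i}$), and write $K\in D^{\ge n}$ if $H^i(K)=0$ for $i<n$. A
\emph{module} is concentrated in degree $0$, and a \emph{point} of $K$ is a
point of the space $\Omega^\infty K$. Our constructions commute with base
change, so in the proofs we take $S=\Spec R$.

We write $\RHom(M,F)$ for the spectrum of maps between the underlying sheaves
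of spectra, and $\RHom_\ZZ$ for the usual one. For a complex of abelian sheaves
$M\in D^{\le0}$ and an abelian sheaf $F$,
\begin{equation}\label{eq.SZ}
\cone\bigl(\RHom_\ZZ(M,F)\to\RHom(M,F)\bigr)\in D^{\ge2}.
\end{equation}
Indeed, if $\mathbb S$ is the sphere spectrum, the fibre of
$\ZZ\otimes_{\mathbb S}M\to M$ has underlying spectrum
$(\ZZ/\mathbb S)\otimes_{\mathbb S}M$, which lies in $D^{\le-2}$.

\begin{definition}
A \emph{flat group stack} over $S$ is a complex $M\in D^{[-1,0]}$ of abelian
sheaves on the big fppf site whose associated Picard stack is algebraic, flat
and locally of finite presentation over $S$. It is \emph{countable} if, for
$M\to S$ and for each of its iterated diagonals, the pull-back to any affine
scheme is a countable union of quasi-compact open substacks.
\end{definition}

For example, a $1$-motive $[X\to G]$ is the countable flat group stack $[G/X]$.

Let $\mathscr G$ be the category of bounded fppf sheaves of spectra $M$ such
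that $X_n=X_n(M):=\Omega^\infty(M[n])$ is a smooth higher Artin stack (cf.\
\cite{TV}) for all large $n$. For large $n$ the origin $e\colon S\to X_{n+1}$
is a smooth cover with fibre $X_n$. An extension of $M_2$ by $M_1$ has
$X_n=X_n(M_2)\times_{X_{n+1}(M_1)}S$, so $\mathscr G$ is closed under shifts
and extensions. The perfect complexes
\[
\ell_M:=e^*L_{X_n/S}[n],\qquad \Lie M:=\ell_M^\vee
\]
do not depend on $n\gg0$. For an $R$-algebra $R'$ and an $R'$-module $Q$, the
defining property of the cotangent complex gives
\begin{equation}\label{eq.tangent}
M(R'\oplus Q)=M(R')\oplus(\Lie M\otimes_RQ),
\end{equation}
where $M(-)$ means derived sections. In particular $\Lie$ is exact. For a
perfect complex $E$, the sheaf $\cO\otimes E$ belongs to $\mathscr G$ and has
Lie complex $E$.

Let $\Sm$ be the site of smooth affine $S$-schemes with the \'etale topology,
and let $\Omega^i$ be the sheaf of $i$-forms relative to $S$ on it. An object
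$M$ of $\mathscr G$ is the colimit of the $\Sigma^\infty X_n[-n]$. Hence, for a
sheaf $F$ that is bounded below,
\begin{equation}\label{eq.stable}
\RHom(M,F)=\lim_n\widetilde{R\Gamma}(X_n,F)[n],
\end{equation}
where the tilde denotes reduced cohomology. The right side can be computed on
smooth hypercovers by disjoint unions of objects of $\Sm$. So for an fppf sheaf
$F$ it does not matter whether $\RHom$ is taken on the fppf site or on $\Sm$,
and from now on we take it on $\Sm$. For the same reason, for a sheaf $F$ over
an $R$-algebra $R'$,
\begin{equation}\label{eq.bc}
\RHom_{R'}(M_{R'},F)=\RHom_R\bigl(M,\,U\mapsto F(U_{R'})\bigr).
\end{equation}

\begin{lemma}\label{lem.toen}
A flat group stack $M$ belongs to $\mathscr G$, and $X_n$ is smooth for all
$n\ge1$. The restriction of $M$ to $\Sm$ lies in $D^{\le1}$, and $\ell_M$ has
Tor-amplitude in $[-1,1]$.
\end{lemma}

\begin{proof}
By To\"en's theorem (\cite{To}, 2.1), an fppf stack with an atlas that is flat
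and locally of finite presentation is an Artin stack. By induction, $S\to X_n$
is such an atlas for $n\ge1$. Then $X_n$ is smooth, because smoothness is fppf
local on the source. For $n\ge2$ the cover $S\to X_n$ is smooth, so it has
sections \'etale locally. This says that $H^n(M)=0$ on $\Sm$. Finally, the
cotangent complex of the smooth $2$-stack $X_1$ has Tor-amplitude in $[0,2]$.
\end{proof}

\subsection{A description of $\ell_M$ via additive forms}

\begin{lemma}\label{lem.forms}
Let $Q$ be an $R$-module.
\begin{itemize}
\item[a)] For $M\in\mathscr G$ there is an isomorphism
$\RHom(M,\Omega^1\otimes Q)\simeq\ell_M\otimes Q$, natural in $M$, $Q$ and $R$.
\item[b)] If $M$ is a flat group stack and $i\ge2$, then
$\RHom(M,\Omega^i\otimes Q)\in D^{\ge2-i}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) For a smooth Artin stack $X$, the natural map
$R\Gamma(X,L_{X/S}\otimes Q)\to R\Gamma(X,\Omega^1\otimes Q)$ is an
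isomorphism. We recall the standard argument. The claim is clear for disjoint
unions of affine schemes. By induction on the level of algebraicity, it
suffices to see that the source satisfies descent for a smooth cover $Y\to X$
with \v Cech nerve $Y_\bullet$. By the transitivity triangle, this means that
the totalization of $R\Gamma(Y_\bullet,L_{Y_\bullet/X}\otimes Q)$ vanishes.
That can be checked locally on $X$, where the cover has a section and the
totalization is $R\Gamma(X,L_{X/X}\otimes Q)=0$.

Since $X_n$ is a group, $L_{X_n/S}\simeq\cO\otimes\ell_M[-n]$. Also
$\Omega^1(S)=0$. Hence
\[
\widetilde{R\Gamma}(X_n,\Omega^1\otimes Q)[n]\simeq
\ell_M\otimes R\Gamma(X_n,\cO\otimes Q).
\]
Restriction of sections of $L_{X_n/S}$ to the origin maps this to
$\ell_M\otimes Q$, naturally in $M$ and compatibly as $n$ varies. For some
constant $c$, the stack $X_n$ is \'etale locally $(n-c)$-connected. So the
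fibre of $R\Gamma(X_n,\cO\otimes Q)\to Q$ lies in $D^{>n-c}$, and we conclude
by (\ref{eq.stable}).

b) By Lemma~\ref{lem.toen} the complex lies in $D^{\ge-1}$, which settles
$i\ge3$. For $i=2$ we must show that a homomorphism of sheaves
$\pi_0X_1\to\Omega^2\otimes Q$ is zero. It is determined by its value $\eta$ on
a smooth atlas $U\to X_1$. Let $W$ be a smooth atlas of the fibre over the
origin of the sum map $U^3\to X_1$. The three projections $W\to U^2$ are smooth
and surjective, and additivity gives $p_1^*\eta+p_2^*\eta+p_3^*\eta=0$.

Given local sections $v,w$ of $p_1^*T_U$, choose local vector fields
$\xi,\zeta$ on $W$ with
\[
dp_1(\xi)=v,\quad dp_2(\xi)=0,\qquad dp_1(\zeta)=w,\quad dp_3(\zeta)=0.
\]
Contraction with $\xi\wedge\zeta$ gives $\eta(v,w)=0$. As $p_1$ is faithfully
flat, $\eta=0$.
\end{proof}

Let $\theta_M\colon M\to\Omega^1\otimes\Lie M$ correspond under a) to the
identity of $\Lie M$. The forms $\dlog$ on $\Gm$ and $d$ on $\cO$ have value
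$1$ at the origin. Thus $\theta_{\Gm}=\dlog$ and $\theta_{\cO\otimes E}=d$. By
naturality, a) identifies $\dlog\circ\chi$ with $\Lie\chi$ for
$\chi\colon M\to\Gm[n]$, and $d\circ f$ with $\Lie f$ for
$f\colon M\to\cO\otimes E$.

\section{Deligne's pairing for a biextension}

Let $M,M'$ be flat group stacks. Let $\cP$ be a biextension of $(M,M')$ by
$\Gm$, that is, a morphism $M\otimes_\ZZ M'\to\Gm[1]$ (cf.\ \cite{De},
10.2.1).

A point $m$ of $M(R')$ gives $\cP_m\colon M'_{R'}\to\Gm[1]$. It therefore gives
a point $\alpha(m)=\dlog\circ\cP_m=\Lie(\cP_m)$ of $\ell_{M'}\otimes R'[1]$.
This construction and the symmetric one define morphisms
\[
\alpha\colon M\to\cO\otimes\ell_{M'}[1],\qquad
\alpha'\colon M'\to\cO\otimes\ell_M[1].
\]

\begin{definition}
Let $M^\natural,M'^\natural\in\mathscr G$ be the fibres of $\alpha,\alpha'$.
Put $\TT_\dR(M)=\Lie M^\natural$ and $\TT_\dR(M')=\Lie M'^\natural$.
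\end{definition}

These objects depend on $\cP$. Applying $\Lie$ to
$\cO\otimes\ell_{M'}\to M^\natural\to M$ gives the upper row of
(\ref{dia.main}). So $\TT_\dR(M)$ is perfect, of Tor-amplitude in $[-1,1]$.

From now on $M\otimes M'$ is the tensor product of presheaves of spectra. Since
$\Sm$ has products, a map from $M\otimes M'$ to a sheaf $F$ is the same as a
map $M(U)\otimes M'(U')\to F(U\times U')$ natural in $(U,U')$. Let $K^{i,j}$ be
the spectrum of natural maps from $M(U)\otimes M'(U')$ to
$\Omega^i(U)\otimes\Omega^j(U')$. By Lemma~\ref{lem.forms}, multiplication by
$\theta_M$ and $\theta_{M'}$ gives isomorphisms
\begin{equation}\label{eq.Kij}
K^{0,1}\simeq\RHom(M,\cO\otimes\ell_{M'}),\quad
K^{1,0}\simeq\RHom(M',\cO\otimes\ell_M),\quad
K^{1,1}\simeq\ell_M\otimes\ell_{M'}.
\end{equation}
Both exterior derivatives with target $K^{1,1}$ are given by the functor
$\Lie$.

Composing $\cP$ with $\dlog\colon\Gm\to\Omega^{\ge1}[1]$ gives
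$c_1(\cP)\colon M\otimes M'\to\Omega^{\ge1}[2]$. Its projection to
$\Omega^1[1]$ is the Atiyah class. This is a point of
$K^{0,1}[1]\oplus K^{1,0}[1]$, and by construction it equals
\begin{equation}\label{eq.atiyah}
\langle\alpha,\theta_{M'}\rangle+\langle\theta_M,\alpha'\rangle .
\end{equation}
A \emph{connection} on a biextension is a trivialization of its Atiyah class,
or equivalently a lifting of $c_1$ to $\Omega^{\ge2}[2]$. The projection of
this lifting to $\Omega^2$ is the \emph{curvature}.

The maps $\alpha$ and $\alpha'$ are tautologically trivialized on $M^\natural$
and $M'^\natural$. By (\ref{eq.atiyah}), the pull-back $\cP^\natural$ of $\cP$
to $(M^\natural,M'^\natural)$ has a canonical connection $\nabla$. By
(\ref{eq.Kij}) for the pair $(M^\natural,M'^\natural)$, the $(1,1)$-component
of its curvature is a pairing
\[
\Phi\colon\TT_\dR(M)\otimes\TT_\dR(M')\longrightarrow\cO_S .
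\]

\begin{theorem}\label{thm.A}
For any scheme $S$, any flat group stacks $M,M'$ over $S$ and any biextension
$\cP$ of $(M,M')$ by $\Gm$, the pairing $\Phi$ is perfect. It induces an
isomorphism of triangles $(\ref{dia.main})$ whose outer arrows are, up to sign,
the canonical ones.
\end{theorem}

\begin{proof}
On $U\times U'$, divide $\Omega^{\ge1}$ by the subcomplex of forms of type
$(i,j)$ with $i\ge2$ or $j\ge2$. The quotient is
$[\Omega^{0,1}\oplus\Omega^{1,0}\to\Omega^{1,1}]$, and its differential is the
difference of the two exterior derivatives. By (\ref{eq.Kij}), the image of
$c_1(\cP)$ in this quotient consists of $\alpha$, $\alpha'$ and a homotopy
between the two pairings
\[
\Lie\alpha,\ \Lie\alpha'\colon\ \Lie M\otimes\Lie M'\longrightarrow R[1].
\]
We use this homotopy to regard them as one pairing $\beta$.

Since $\Lie$ is exact, $T=\TT_\dR(M)$ is the fibre of the map
$\Lie M\to\ell_{M'}[1]$ given by $\beta$, and $T'=\TT_\dR(M')$ is the fibre of
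$\Lie M'\to\ell_M[1]$. Thus $\beta$ is trivialized on $T\otimes\Lie M'$ and on
$\Lie M\otimes T'$. These trivializations are the derivatives of the two that
make up $\nabla$. The $(1,1)$-component of the curvature can be computed in the
quotient complex. So $\Phi$ is, up to sign, the difference of the two
trivializations on $T\otimes T'$.

The two trivializations are the homotopies that make the squares of the
following diagram commute:
\[
\begin{CD}
T@>>>\Lie M@>>>0\\
@VVV @VV{\beta}V @VVV\\
0@>>>\ell_{M'}[1]@>>>T'^\vee[1].
\end{CD}
\]
The map $T\to T'^\vee$ defined by the outer rectangle is therefore $\pm\Phi$.
The left square is cartesian by the description of $T$. The right square is
cartesian because it is the shifted dual of the square that describes $T'$.
Hence the rectangle is cartesian, and $\Phi$ is perfect.

The right square identifies $T'^\vee$ with the fibre of $\beta$, compatibly
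with the lower row of (\ref{dia.main}). The left square does the same for $T$
and the upper row. This proves the last assertion.
\end{proof}

\begin{example}
Let $M=[X\to G]$ and $M'=[X'\to G']$ be dual $1$-motives, with their Poincar\'e
biextension. The map $G\to M$ is \'etale, so $\ell_M=\omega_G$ and
$\TT_\dR(M)=\Lie(M^\natural\times_MG)$.

Let $g$ be a point of $G$. By (\ref{eq.SZ}), a trivialization of $\alpha(g)$ is
a splitting of the push-out of the extension $\cP_g$ along $\dlog$. This is a
connection on $\cP_g$ compatible with the group law, that is, a
$\natural$-structure. So $M^\natural\times_MG$ is the group $\mathbf
G^\natural$ of \cite{Be}, 3.8. The connection $\nabla$ is the sum of the two
tautological partial connections, as in \cite{Be}, 3.9. Hence $\Phi$ is
Deligne's pairing, up to the sign convention for curvature, and
Theorem~\ref{thm.A} contains \cite{Be}, 4.3.
\end{example}

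\begin{example}
If $M,M'$ are smooth group schemes, the realizations are vector bundles. The
algebraic groups of two dual Laumon $1$-motives give the situation of
\cite{BVB}. The identity components of the N\'eron models of two dual abelian
varieties, with the extended Poincar\'e biextension (\cite{SGA7}, VIII 7.1),
give dual lattices in de Rham homology.

For a non-smooth example, let $H$ be finite locally free with Cartier dual
$H^*$. The pair $(H[1],H^*)$ gives a triangle
$\ell_{H^*}\to\TT_\dR(H[1])\to\ell_H^\vee[1]$, of the kind attached to
Dieudonn\'e complexes in \cite{BBM}, 3.2.
\end{example}

\section{Cartier duals and universal extensions}

Put $M^D=\tau^{\le0}\underline{\RHom}_\ZZ(M,\Gm[1])$, computed on the big fppf
site (cf.\ \cite{Br}). Two flat group stacks $M,M'$ with a biextension $\cP$
are \emph{Cartier duals} if $\cP$ induces isomorphisms $M'\simeq M^D$ and
$M\simeq M'^D$. We then call $M$ \emph{reflexive} and $\cP$ the Poincar\'e
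biextension. The next result is a form of Grothendieck's formula for the Lie
complex of a dual group (cf.\ \cite{MM}, II \S14, and \cite{Be}, 2.2).

\begin{proposition}\label{pro.univ}
Let $M,M'$ be Cartier duals. For every $R$-module $Q$, the cone of
\[
\alpha^*\colon\Lie M'\otimes Q\longrightarrow\RHom(M,\cO\otimes Q)[1]
\]
lies in $D^{\ge1}$. In particular $M^\natural$ is a universal extension:
push-out gives $\Hom_{D(R)}(\ell_{M'},W)\simeq\Ext^1_\ZZ(M,W)$ for every vector
group $W$.
\end{proposition}

\begin{proof}
By duality and (\ref{eq.SZ}), the cone $Z$ of
$M'\to\underline{\RHom}(M,\Gm[1])$ is an fppf sheaf in $D^{\ge1}$. So
$Z(R\oplus Q)\in D^{\ge1}$, and the same holds for the complement of its direct
summand $Z(R)$.

By (\ref{eq.tangent}) for $M'$ and $\Gm$, and by (\ref{eq.bc}), this complement
is the cone of a map $\Lie M'\otimes Q\to\RHom(M,\cO\otimes Q)[1]$. The map is
obtained by differentiating $\cP$ in the second variable, so it is $\alpha^*$.
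For the last assertion, take $H^0$ and use (\ref{eq.SZ}).
\end{proof}

\begin{example}[$1$-motives with torsion and cotorsion]
Call a group \emph{elementary} if it is finite locally free, a torus, or
\'etale locally $\ZZ^r$. Let $X$ and $Y$ be successive extensions of elementary
groups, and let $G$ be an extension of an abelian scheme $A$ by $Y$. Then every
complex $[X\to G]$ is reflexive and countable, over any base.

Indeed, for elementary $H$ one has $\underline{\Ext}^1(H,\Gm)=0$ (\cite{SGA7},
VIII 3.3.1), so $H$ and $H[1]$ are reflexive. So is $A$. Now let
$M_1\to M\to M_2$ be a triangle with $M_1,M_2$ reflexive, and suppose $M_1=H$
or $M_2=H[1]$. The boundary map
$\underline{\Ext}^1(M_1,\Gm)\to\underline{\Ext}^2(M_2,\Gm)$ has zero source or
zero target, so $M_2^D\to M^D\to M_1^D$ is a triangle. Hence $M$ and $M^D$ are
flat group stacks. The cone of $M\to\underline{\RHom}_\ZZ(M^D,\Gm[1])$ is an
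extension of two objects of $D^{\ge1}$, so $M$ is reflexive. One obtains
$[X\to G]$ from $A$ by finitely many such steps, and each step preserves
countability.
\end{example}

\section{Realizations and their rigidity}

In this section $M,M'$ are Cartier duals and one of them is countable. The
definitions below are symmetric in $M$ and $M'$, so we assume that $M'$ is
countable.

\subsection{Some definitions}

\begin{definition}\label{def.theory}
A \emph{theory} with coefficients in a ring $B$ consists of a presheaf $\cA$ of
$E_\infty$-$B$-algebras on $\Sm$, an invertible $B$-module $L$, and a map of
presheaves of spectra $c_1\colon\cO^\times\to\cA\otimes L[1]$, such that:
\begin{itemize}
\item[(T1)] each $\cA(U)$ has finite Tor-amplitude, in degrees $\ge0$, and
$\cA\otimes_BQ$ is an \'etale sheaf for every $B$-module $Q$;
\item[(T2)] $\cA(U)\otimes_B\cA(U')\to\cA(U\times U')$ is an isomorphism.
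\end{itemize}
\end{definition}

Let $C$ be an $E_\infty$-$B$-algebra with cohomology in degrees $-1,0$. The
case $H^{-1}(C)\neq0$ is needed only to prove Proposition~\ref{pro.lift}. By
our conventions, a $C$-module is an ordinary module over $H^0(C)$. For
$Q\in D^b(C)$ put
\[
H_M(Q)=\RHom(M,\cA\otimes_BQ)[1],\qquad
H_{M,M'}(Q)=\RHom(M\otimes M',\cA\otimes_BQ)[2].
\]
Write $L_C=L\otimes_BC$. Then $c_1(\cP)$ is a point of $H_{M,M'}(L_C)$.

If $E$ is perfect over $C$, a point $a$ of $H_M(E)$ induces a natural map
$a^*\colon E^\vee\otimes_CQ\to H_M(Q)$. We denote its cone by $Z_a(Q)$.

\begin{definition}\label{def.real}
The class $a$ is \emph{universal} if $Z_a(Q)\in D^{\ge1}$ for every $C$-module
$Q$. A \emph{realization} of $(M,M')$ over $C$ consists of
\begin{itemize}
\item perfect complexes $E,E'$ over $C$ with a perfect pairing
$\Psi\colon E\otimes E'\to L_C$;
\item universal classes $a$ in $H_M(E)$ and $a'$ in $H_{M'}(E')$;
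\item a homotopy $h\colon\Psi(a,a')\simeq c_1(\cP)$.
\end{itemize}
\end{definition}

Realizations are preserved by change of $C$. Suppose that $B,\cA,L,C$ are
$\ZZ$-graded by \emph{weights} and that $c_1$ has weight $0$. A \emph{graded
realization} is then one in which $E,E'$ are graded and $\Psi,a,a',h$ have
weight $0$.

\emph{Hodge cohomology} is the graded theory $\bigoplus_i\Omega^i[-i]$ over
$B=R$. Here $\Omega^i$ has weight $i$, the module $L=R$ has weight $-1$, and
$c_1=\dlog$.

\begin{lemma}\label{lem.hodge}
In Hodge cohomology there is a graded realization with
\[
E=\ell_{M'}\oplus\Lie M,\quad E'=\ell_M\oplus\Lie M',\quad
a=(\alpha,\theta_M),\quad a'=(\alpha',\theta_{M'}).
\]
The first summands have weight $0$ and the second ones have weight $-1$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the sum of the two evaluation pairings, with signs chosen so that
$\Psi(a,a')$ is (\ref{eq.atiyah}). This also gives $h$. We have
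\[
H_M(Q)=\prod_i\RHom(M,\Omega^i\otimes Q)[1-i].
\]
The contribution of $i=0$ to $Z_a(Q)$ lies in $D^{\ge1}$ by
Proposition~\ref{pro.univ}. By Lemma~\ref{lem.forms}, the contribution of $i=1$
vanishes and those of $i\ge2$ lie in $D^{\ge1}$. The same argument applies to
$a'$.
\end{proof}

\subsection{Uniqueness and infinitesimal lifting}

\begin{lemma}\label{lem.kunneth}
Let $a$ in $H_M(E)$ and $a'$ in $H_{M'}(E')$ be any two universal classes. For
$Q\in D^b(C)$, let $K(Q)$ be the total cone of the square
\begin{equation}\label{dia.square}
\begin{CD}
E^\vee\otimes E'^\vee\otimes Q@>{a^*}>>H_M(E'^\vee\otimes Q)\\
@V{a'^*}VV @VV{\langle-,a'\rangle}V\\
H_{M'}(E^\vee\otimes Q)@>{\langle a,-\rangle}>>H_{M,M'}(Q).
\end{CD}
\end{equation}
Then $K(Q)\in D^{\ge1}$ for every $C$-module $Q$.
\end{lemma}

\begin{proof}
The functors involved need not commute with tensor products, so we first
approximate $M'$ by finite objects. By Freudenthal's theorem, the connectivity
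of the cone of $\Sigma^\infty X_n(M')[-n]\to M'$ tends to infinity with $n$.
Fix a large $n$ and replace $M'$ by $\Sigma^\infty X_n(M')[-n]$. This changes
neither $Z_{a'}(Q)$ nor $K(Q)$ in degrees $\le0$, for any module $Q$.

The diagonal of $X_{k+1}$ is fppf locally $X_k$. Hence $X_n(M')$ inherits
countability from $M'$, and it has a smooth hypercover $U_\bullet$ by countable
disjoint unions of affine schemes. Write $U_\bullet$ as an increasing union of
semi-simplicial subschemes $U^{(m)}_\bullet$, where $U_k^{(m)}$ is a finite
union of these affine schemes and is empty for $k>m$. Let $N_m[n]$ be the fibre
of $\Sigma^\infty_+|U_\bullet^{(m)}|\to\mathbb S$.

Each $N_m$ is built from finitely many representable presheaves, and the
colimit of the $N_m$ is locally equivalent to our new $M'$. Put
$W_m=H_{N_m}(C)$. These complexes have finite Tor-amplitude, bounded below
uniformly in $m$. By finiteness and (T2),
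\[
H_{M'}(Q)=\lim_mW_m\otimes Q,\qquad H_{M,M'}(Q)=\lim_mH_M(W_m\otimes Q).
\]
If $V_m$ is the cone of $E'^\vee\to W_m$, it follows that
\[
Z_{a'}(Q)=\lim_mV_m\otimes Q,\qquad K(Q)=\lim_mZ_a(V_m\otimes Q).
\]

Apply the universality of $a'$ to the countable direct sum $Q^{(\mathbb N)}$.
By the Milnor sequence, for $i\le-1$ both $\lim^0$ and $\lim^1$ vanish on the
tower $H^i(V_m\otimes Q)^{(\mathbb N)}$. Emmanouil's theorem \cite{Em} says
that a tower $(G_m)$ of abelian groups is Mittag-Leffler if
$\lim^1G_m^{(\mathbb N)}=0$. A Mittag-Leffler tower with zero limit is
pro-zero. Thus the towers $H^i(V_m\otimes Q)$ are pro-zero for $i\le-1$.

The complexes $\tau^{\le-1}(V_m\otimes Q)$ are uniformly bounded, so they also
form a pro-zero tower. Therefore
\[
K(Q)=\lim_mZ_a\bigl(\tau^{\ge0}(V_m\otimes Q)\bigr).
\]
Every term lies in $D^{\ge1}$ because $a$ is universal, and so does the limit.
\end{proof}

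\begin{proposition}\label{pro.unique}
The space of realizations over $C$ is empty or contractible. The same holds for
graded realizations.
\end{proposition}

\begin{proof}
Take two realizations, indexed by $1$ and $2$. Consider (\ref{dia.square}) for
$a_1$, $a_2'$ and $Q=L_C$. Using $\Psi_1$ and $\Psi_2$, it gives a map
\[
\RHom_C(E_1,E_2)\longrightarrow H_M(E_2)\times_{H_{M,M'}(L_C)}H_{M'}(E_1'),
\qquad\varphi\mapsto(\varphi a_1,\varphi^ta_2').
\]
Its cone is $K(L_C)[-1]$. Since $L_C\in D^{[-1,0]}$, Lemma~\ref{lem.kunneth}
shows that this cone lies in $D^{\ge1}$. So the map is an equivalence on spaces
of points.

The classes $a_2,a_1'$ and the homotopies $h_1,h_2$ define a point of the
target. The fibre over this point is contractible. It is the space of maps
$\varphi$ with homotopies $\varphi a_1\simeq a_2$ and
$\varphi^ta_2'\simeq a_1'$ compatible with $h_1$ and $h_2$.

It remains to show that such a $\varphi$ is invertible. From
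$a_2^*\simeq a_1^*\circ\varphi^\vee$ we get a triangle
$\cone(\varphi^\vee)\otimes Q\to Z_{a_2}(Q)\to Z_{a_1}(Q)$. Its first term
therefore lies in $D^{\ge1}$ for every module $Q$. The classes $a_i'$ give in
the same way $\cone(\varphi)\otimes Q\in D^{\ge1}$. But
$\cone(\varphi^\vee)=\cone(\varphi)^\vee[1]$. So over every residue field the
perfect complex $\cone(\varphi)$ lies in $D^{\ge1}\cap D^{\le-2}$, and it
vanishes.

In the graded case, the square formed with the parts of weight $0$ is a retract
of (\ref{dia.square}). The same proof applies.
\end{proof}

\begin{proposition}\label{pro.lift}
Let $J\subset B$ be a nilpotent ideal. If there is a realization over $B/J$,
there is one over $B$. The same holds in the graded case.
\end{proposition}

\begin{proof}
We may assume $J^2=0$. Put $\bar B=B/J$ and
$C=\tau^{\ge-1}(\bar B\otimes_B\bar B)$, with its two $B$-algebra maps
$\bar B\to C$. The fibre of either map is $H^0(J\otimes_B\bar B)=J$, so
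$B\simeq\bar B\times_C\bar B$.

We use Milnor patching (\cite{Lu}, 16.2.0.2 and 16.2.3.1). It says that perfect
complexes over a fibre product of connective rings, along maps surjective on
$H^0$, form the fibre product of the three categories of perfect complexes.

The two pull-backs to $C$ of the given realization are isomorphic by
Proposition~\ref{pro.unique}. So its complexes and its pairing glue to
$(E,E',\Psi)$ over $B$. The functors $H_M$, $H_{M'}$ and $H_{M,M'}$ preserve
fibre products, hence $a$, $a'$ and $h$ glue as well. The glued classes are
universal, because every $B$-module is an extension of two $\bar B$-modules.

In the graded case we form the same fibre products in graded complexes. Their
properties can be checked after forgetting the grading.
\end{proof}

\subsection{Deformations of Hodge cohomology}

Call a graded complex $K$ over a graded ring $B$ \emph{finitely weighted} if it
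lies in the localizing subcategory generated by finitely many weight shifts of
$B$. Perfect graded complexes are finitely weighted. For such a $K$ there is an
$n$ such that the weight $0$ part $(K\otimes_BQ)_0$ vanishes whenever $Q$
vanishes in weights $[-n,n]$.

\begin{proposition}\label{pro.deform}
Let $B$ be a graded ring and let $(\cA,L,c_1)$ be graded data as in
Definition~\ref{def.theory}, with {\rm(T1)} and {\rm(T2)} not assumed. Let $J$
be a homogeneous ideal such that $B/J$ is an $R$-algebra concentrated in weight
$0$. Suppose that
\begin{itemize}
\item[a)] in each weight, $J^m$ vanishes for large $m$;
\item[b)] every $\cA(U)$ is finitely weighted;
\item[c)] $(\cA,L,c_1)\otimes_BB/J$ is Hodge cohomology tensored over $R$ with
$B/J$.
\end{itemize}
Then $(\cA,L,c_1)$ is a theory. It has a graded realization lifting that of
Lemma~\ref{lem.hodge}.
\end{proposition}

\begin{proof}
Let $Q$ be a graded module and $Q'$ the submodule generated by the weights
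$[-n,n]$. By a), we can choose $m$ so that both maps
$Q\leftarrow Q'\to Q^{(n)}:=Q'/J^mQ'$ are bijective in these weights. The
module $Q^{(n)}$ is a finite extension of graded $B/J$-modules $\bar Q$ that
are subquotients of $Q$. For these, c) gives
\[
(\cA(U)\otimes\bar Q)_0=\bigoplus_i\Omega^i(U)\otimes_R\bar Q_{-i}[-i].
\]
For fixed $U$ and large $n$ we have
$(\cA(U)\otimes Q)_0\simeq(\cA(U)\otimes Q^{(n)})_0$ by b). Hence
$(\cA(U)\otimes Q)_0$ lies in $D^{[0,\dim U]}$, where $\dim U$ is the relative
dimension. It lies in $D^{>r}$ if $Q$ vanishes in weights $[-r,0]$. Applying
the last fact to $Q/Q'$ and $J^mQ'$, we obtain, now uniformly in $U$:
\begin{equation}\label{eq.approx}
(\cA\otimes Q)_0\text{ and }(\cA\otimes Q^{(n)})_0\text{ agree in degrees }<n.
\end{equation}
The second presheaf is a sheaf for every $n$, so the first is a sheaf.

An ungraded module $Q$ gives a graded module $Q[z^{\pm1}]$, on which
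$b\in B_k$ acts as $bz^k$. For every graded complex $K$ one has
$K\otimes Q=(K\otimes Q[z^{\pm1}])_0$. This proves (T1). The cone of the map in
(T2) is finitely weighted and vanishes modulo every $J^m$, so it is zero by a).

By Lemma~\ref{lem.hodge} and Propositions~\ref{pro.unique} and~\ref{pro.lift},
there is a compatible system of graded realizations over the rings $B/J^m$.
Weight by weight, $B=\lim B/J^m$. So their complexes and pairings come from a
perfect graded triple $(E,E',\Psi)$ over $B$. As in the ungraded case
(\cite{St}, Tag 0CQG), one lifts a bounded complex of finite projective modules
step by step and passes to the limit. By a) and b), for each $U$ and large $m$,
\[
(\cA(U)\otimes E)_0\simeq(\cA(U)\otimes E\otimes B/J^m)_0,
\]
and similarly for $E'$ and $L$. So $a,a',h$ pass to the limit too.

It remains to check universality. By the remark on ungraded modules, it
suffices to show that for a graded module $Q$ the cone of
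\[
(E^\vee\otimes Q)_0\longrightarrow\RHom\bigl(M,(\cA\otimes Q)_0\bigr)[1]
\]
lies in $D^{\ge1}$. This is true for $Q^{(n)}$, which is killed by a power of
$J$. For large $n$, the cones for $Q$ and $Q^{(n)}$ agree in degrees $\le0$, by
(\ref{eq.approx}), Lemma~\ref{lem.toen} and the fact that $E^\vee$ is finitely
weighted. The same argument applies to $a'$.
\end{proof}

\section{De Rham, crystalline and prismatic duality}

We keep the hypotheses of the previous section and apply
Proposition~\ref{pro.deform} to the Hodge, conjugate and Nygaard filtrations.

\subsection{De Rham cohomology}

\begin{proposition}\label{pro.dR}
The theory $(\Omega^\bullet,R,\dlog)$ has a realization whose underlying triple
is $(\TT_\dR(M),\TT_\dR(M'),\Phi)$.
\end{proposition}

\begin{proof}
Take $B=R[t]$ with $t$ of weight $-1$, and $J=(t)$. Graded $B$-complexes are
filtered $R$-complexes, the part of weight $k$ being $F^k$. Let
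$\cA_k=\Omega^{\ge k}$, and let $L$ be free on a generator of weight $-1$.
Proposition~\ref{pro.deform} gives a filtered realization $(E,E',\Psi,a,a',h)$.
Setting $t=1$ gives a realization in de Rham cohomology, whose complexes we
call $T,T'$. By Lemma~\ref{lem.hodge}, $F^1E=0$, $F^0E=\ell_{M'}$,
$F^{-1}E=T$ and $\mathrm{gr}^{-1}E=\Lie M$.

Let $E^\flat=T\otimes_RB$, with $T$ placed in weight $-1$. The cone of
$E^\flat\to E$ is $\ell_{M'}$, placed in weight $0$ and killed by $t$.
Tensoring with $\cA$ and taking weight $0$ gives the upper row of a map of
triangles
\[
\begin{CD}
\Omega^{\ge1}\otimes T@>>>(\cA\otimes E)_0@>>>\cO\otimes\ell_{M'}\\
@VVV @VVV @VV{\pm d}V\\
\Omega^1\otimes T[-1]@>>>\Omega^1\otimes\Lie M[-1]@>>>\Omega^1\otimes\ell_{M'}.
\end{CD}
\]
The class $a$ maps to $\alpha$ on the right and to $\theta_M$ below. Its
restriction to $M^\natural$ therefore lifts canonically to
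$\tilde a\colon M^\natural\to\Omega^{\ge1}\otimes T[1]$.

By Lemma~\ref{lem.forms}, the projection of $\tilde a$ to $\Omega^1\otimes T$
is $v\circ\theta_{M^\natural}$ for a map $v\colon\TT_\dR(M)\to T$. The diagram
shows that $v$ is part of a map of triangles which is $\pm1$ on $\ell_{M'}$ and
on $\Lie M$. So $v$ is an isomorphism. In the same way we obtain $\tilde a'$
and $v'\colon\TT_\dR(M')\simeq T'$.

The complex $E^\flat\otimes E'^\flat$ is generated in weight $-2$, so the
restriction of $\Psi$ to it factors uniquely through $tL$. As
$(\cA\otimes tL)_0=\Omega^{\ge2}$, the product $\Psi(\tilde a,\tilde a')$
together with $h$ lifts $c_1(\cP^\natural)$ to $\Omega^{\ge2}[2]$. This lifting
is a connection on $\cP^\natural$, with curvature pairing
$\pm\Psi\circ(v\otimes v')$.

The corresponding trivialization of the Atiyah class is read modulo $t$. There
$h$ is the decomposition (\ref{eq.atiyah}), and the liftings
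$\tilde a,\tilde a'$ induce the tautological trivializations of
$\alpha,\alpha'$. Hence the connection is $\nabla$, and
$\Phi=\pm\Psi\circ(v\otimes v')$. We absorb the sign in $v$.
\end{proof}

\subsection{Crystalline cohomology}

Let $(B,J,\gamma)$ be a divided power ring with $B/J=R$. Assume either that the
divided powers are nilpotent, or that a prime $p$ is nilpotent in $B$. Let
$\cA(U)$ be the cohomology of the structure sheaf on the nilpotent crystalline
site of $U/B$ in the first case, and on the crystalline site in the second. It
is computed by the de Rham complex of any smooth lifting of $U$ to $B$ (cf.\
\cite{B}, V 2.3 and Appendice). This gives (T1), (T2) and compatibility with
base change.

We take $L=B$ and the crystalline Chern class of \cite{BI}. It sends a unit $f$
to the class of $\dlog\tilde f$, for any lifting $\tilde f$. For $J=0$ this is
the theory of Proposition~\ref{pro.dR}.

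\begin{proposition}\label{pro.crys}
In both cases the crystalline theory has a realization over $B$.
\end{proposition}

\begin{proof}
In the first case $J$ is nilpotent and $\cA\otimes_BR=\Omega^\bullet$. We
conclude by Propositions~\ref{pro.dR} and~\ref{pro.lift}.

In the second case $J$ need not be nilpotent, but by Proposition~\ref{pro.lift}
it suffices to treat $\bar\cA=\cA\otimes_BB/p$. For $x\in J$ we have
$x^p=p!\,\gamma_p(x)$. So the Frobenius of $B/p$ induces a ring map $R\to B/p$.
For this map, the Cartier isomorphism is a natural isomorphism of graded
algebras
\[
\Omega^*(U)\otimes_RB/p\simeq H^*(\bar\cA(U)),
\]
and it sends $\dlog f$ to $c_1(f)$.

Consider $\bigoplus_k\tau^{\le k}\bar\cA(U)$ over $(B/p)[u]$, with $u$ of
weight $1$ and with $L$ free on a generator of weight $-1$. The map $c_1$
factors uniquely through $(\tau^{\le1}\bar\cA)[1]$. Modulo $u$, the part of
weight $k$ is concentrated in degree $k$, so the reduction is determined by its
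cohomology algebra. By the Cartier isomorphism it is Hodge cohomology. The
filtration is finite for each $U$. Thus Proposition~\ref{pro.deform} applies
with the ideal $(u)$, and we set $u=1$.
\end{proof}

\subsection{Prismatic cohomology}

Let $(A,I)$ be a bounded prism with Frobenius $\phi$ and $A/I=R$. Put
$A_n=A/(p,I)^n$. Let $\Delta(U)$ be the prismatic cohomology over $A$ of the
$p$-adic completion of $U$. Let $A\{1\}$ be the Breuil--Kisin twist, so that
$\phi^*A\{1\}=I^{-1}A\{1\}$, and let $c_1$ be the prismatic Chern class.

Let $\cR=\bigoplus_{k\in\ZZ}I^{\max(k,0)}$. If $I=(d)$, then
$\cR=A[t,u]/(tu-d)$, with $t,u$ of weights $-1,1$. The quotient of $\cR$ by the
ideal generated by the positive weights is $R[t]$. We use the following facts
(\cite{BS}, \S15; \cite{BL}, \S\S5.1, 5.2, 5.5 and 7.4--7.6).
\begin{itemize}
\item[(N1)] The Nygaard filtration $N^k$ of the completed pull-back
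$\phi^*\Delta$ makes $N=\bigoplus_kN^k$ a graded $\cR$-algebra, with
$N^k=\phi^*\Delta$ for $k\le0$. The relative Frobenius gives multiplicative
maps $N^k(U)\to I^k\otimes\Delta(U)$, which are isomorphisms for $k\ge\dim U$.
\item[(N2)] $N\otimes_\cR R[t]$ is the $p$-completed de Rham complex with its
Hodge filtration.
\item[(N3)] The syntomic Chern class gives a map
$\cO^\times\to N^1\otimes\phi^*A\{1\}[1]$. It lifts $\phi^*c_1$, is sent to
$c_1$ by the relative Frobenius, and is sent to $\dlog$ by (N2).
\end{itemize}
All these data commute with completed base change of the prism.

\begin{proposition}\label{pro.prism}
There are perfect $A$-complexes $T,T'$ and a perfect pairing
$T\otimes T'\to A\{1\}$ whose reductions underlie compatible realizations in
the theories $\Delta\otimes_AA_n$. There are canonical isomorphisms
$\phi^*T[1/I]\simeq T[1/I]$ and $\phi^*T'[1/I]\simeq T'[1/I]$ compatible with
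the pairing. The base change of the pairing along $A\xrightarrow{\phi}A\to R$
is $\Phi$.
\end{proposition}

\begin{proof}
Take $B=\cR\otimes_AA_n$ and $\cA=N\otimes_AA_n$. Take
$L=\phi^*A\{1\}\otimes_AB$, with $\phi^*A\{1\}$ in weight $-1$, and the Chern
class of (N3). Let $J$ be generated by $p$ and the elements of non-zero weight,
so that $B/J=R/p$. Condition a) of Proposition~\ref{pro.deform} holds because
$p$ and $I$ are nilpotent in $A_n$. Condition c) follows from (N2) and (N3).

For b), let $r=\dim U$. Consider the graded $\cR$-complexes $K$ such that
$K_k\to K_{k-1}$ is an isomorphism for $k\le0$, and $I\otimes K_k\to K_{k+1}$
is an isomorphism for $k\ge r$. They form a localizing subcategory. It contains
$N(U)$ by (N1), and it contains the free modules on a generator of weight
$0,\dots,r$. These modules generate it, since an object that vanishes in
weights $0,\dots,r$ is zero. This proves b).

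We obtain graded realizations for all $n$, and they are compatible by
Proposition~\ref{pro.unique}. Since $A=\lim A_n$, their complexes and pairings
come from a perfect graded triple over $\cR$.

Consider the two graded localizations $\bigoplus_{k\in\ZZ}A$ and
$\bigoplus_{k\in\ZZ}I^k$ of $\cR$, given locally by inverting $t$ and $u$. Over
either of them, graded complexes are equivalent to $A$-complexes by taking
weight $0$. By (N1) and (N3), our theory becomes $\phi^*\Delta\otimes A_n$ over
the first and $\Delta\otimes A_n$ over the second.

Define $T,T'$ and their pairing by restriction to the second localization. By
Proposition~\ref{pro.unique}, the restriction to the first is their pull-back
by $\phi$. The two localizations agree after inverting $I$, and this gives the
Frobenius isomorphisms. Finally, by (N2) and (N3), base change along
$A\xrightarrow{\phi}A\to R/p^n$ gives de Rham cohomology. The last assertion
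follows from Propositions~\ref{pro.dR} and~\ref{pro.unique}, since
$R=\lim R/p^n$.
\end{proof}

\subsection{The duality theorem}

A \emph{crystal} here assigns a perfect complex to each affine object of the
site, compatibly with base change. A \emph{prismatic $F$-crystal} is a crystal
$T$ on the bounded prisms $(A,I)$ with a map $\Spec A/I\to S$, together with
compatible isomorphisms $\phi^*T[1/I]\simeq T[1/I]$.

\begin{theorem}\label{thm.B}
Let $S$ be any scheme. Let $M,M'$ be Cartier dual flat group stacks over $S$,
one of them countable.
\begin{itemize}
\item[a)] Over every affine $S$-scheme, $(M,M')$ has a realization in de Rham
cohomology, in crystalline cohomology, and in prismatic cohomology modulo each
$(p,I)^n$. Each is unique up to a contractible space of choices. In de Rham
cohomology it is $(\TT_\dR(M),\TT_\dR(M'),\Phi)$, so that $(\ref{eq.chern})$
holds.
\item[b)] The crystalline realizations form a perfect pairing of crystals
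\[
\TT_\crys(M)\otimes\TT_\crys(M')\longrightarrow\cO_\crys
\]
on the big nilpotent crystalline site of $S$ over $\ZZ$. For each prime $p$
they also form one on the site of all divided power thickenings of $S$-schemes
on which $p$ is nilpotent. On trivial thickenings its value is $\Phi$.
\item[c)] For each prime $p$, the prismatic realizations form a perfect pairing
of prismatic $F$-crystals
\[
\TT_\Delta(M)\otimes\TT_\Delta(M')\longrightarrow\cO_\Delta\{1\}
\]
whose de Rham specialization is $\Phi$.
\end{itemize}
\end{theorem}

\begin{proof}
Part a) follows from Propositions~\ref{pro.unique}, \ref{pro.dR},
\ref{pro.crys} and~\ref{pro.prism}.

A morphism in one of the sites gives ring maps $R\to R_1$ and $B\to B_1$. In
the prismatic case $B$ is $A_n$ or $\cR\otimes A_n$. It also gives isomorphisms
$\cA(U)\otimes_BB_1\simeq\cA_1(U_{R_1})$ compatible with $c_1$. By
(\ref{eq.bc}), applied in each variable, the theories $\cA\otimes_BB_1$ and
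$\cA_1$ have the same functors $H_M$, $H_{M'}$ and $H_{M,M'}$. So realizations
pull back to realizations.

The spaces of realizations thus form a presheaf with contractible values. This
presheaf has an essentially unique global section, which is the required
pairing of crystals. The same applies to the graded realizations over
$\cR\otimes A_n$, so the Frobenius isomorphisms commute with base change. The
comparisons with $\Phi$ are given by Propositions~\ref{pro.dR}
and~\ref{pro.prism}.
\end{proof}

\begin{remark}
If $M$ is a $1$-motive, the Hodge realization is a vector bundle, and hence so
are all the others. Universality then says that $E^\vee=\Ext^1(M,\cA)$. In
particular, when $S$ is smooth over some base, b) shows that $\Phi$ is
horizontal for the Gauss--Manin connections. For an abelian scheme,
(\ref{eq.chern}) identifies $\Phi$, up to sign, with the $(1,1)$-K\"unneth
component of the Chern class of the Poincar\'e bundle (cf.\ \cite{Co}). For
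finite flat groups, we have not compared our pairings with those of \cite{BBM}
and \cite{MaMo}.
\end{remark}

\begin{remark}
Cartier duality is not needed in Theorem~\ref{thm.A}, but it cannot be dropped
from Theorem~\ref{thm.B}. Take $S=\mathbb P^1_{\mathbb Q}$, let $M$ be the
vector group $\cO(1)$ and let $M'=0$. Then $\TT_\dR(M)=\cO(1)$ admits no
connection.
\end{remark}

\end{document}
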